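\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{\bfseries Universality of the phase transition at the origin for product matrix ensembles of Hermite type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Liu found a phase transition for the eigenvalues near zero of a Hermitised product of Ginibre matrices and a GUE matrix with a two-point external source. We prove that this transition is universal. The Ginibre factors may be replaced by complex matrices with independent entries and bounded fourth moments, the source by any bounded symmetric one, and the GUE matrix by a complex Wigner matrix. Only two moments of the entries need to be Gaussian. We cover the whole subcritical phase and correct the limiting kernel in the supercritical phase. The main tool is an invariance principle valid for an arbitrary Hermitian middle factor. It also gives the hard edge universality of the Meijer $G$-kernel for products of non-Gaussian matrices.
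\end{abstract}

\section{Introduction and main results}

\subsection{Motivations}

Fix integers $M\ge1$, $\nu_0=0$ and $\nu_1,\dots,\nu_M\ge0$. Let $H$ be an $n\times n$ Hermitian matrix and let $G_m$ be of size $(n+\nu_{m-1})\times(n+\nu_m)$, all these matrices being independent. Our subject is the spectrum near the origin of
\begin{equation}\label{W}
W_M=G_M^*\cdots G_1^*HG_1\cdots G_M .
\end{equation}
We call the factors $G_m$ \emph{admissible} if their entries are independent and each entry $\xi$ satisfies
\begin{equation}\label{adm}
\E\xi=0,\qquad \E|\xi|^2=1,\qquad \E\xi^2=0,\qquad \E|\xi|^4\le C_0
\end{equation}
for a fixed $C_0$. The law of an entry may depend on its position and on $n$. Examples are complex Ginibre matrices and matrices with entries uniform on $\{\pm1,\pm i\}$.

For Ginibre factors the model is exactly solvable. When $H=I_n$ the eigenvalues are determinantal \cite{AIK}, and Kuijlaars and Zhang \cite{KZ} showed that the eigenvalues of $nW_M$ have the limiting kernel
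\begin{equation}\label{meijer}
\int_0^1 G^{1,0}_{0,M+1}\Big({-\atop 0,-\nu_1,\dots,-\nu_M}\Big|ux\Big)\,G^{M,0}_{0,M+1}\Big({-\atop \nu_1,\dots,\nu_M,0}\Big|uy\Big)\,du,\qquad x,y>0 .
\end{equation}
Forrester, Ipsen and Liu \cite{FIL} took $H$ from the GUE and found a two-sided analogue. Liu \cite{Liu} added a source with eigenvalues $\pm a$ in macroscopic units, up to finitely many exceptions, and discovered a transition at $a=1$ governed by kernels of Pearcey type. His subcritical limit was proved for $a\le\sqrt2/2$ and conjectured for all $a<1$. Kieburg \cite{Ki} later treated a GUE matrix shifted by a scalar and multiplied by a P\'olya ensemble. All these works rely on unitary invariance of the factors.

Much less is known without that invariance. Tao and Vu \cite{TV} proved hard edge universality for a single factor and $H=I_n$, assuming a large number of finite moments. H\"aggblom \cite{Ha} considers a single real subgaussian factor with symmetric entries, multiplied by a deterministic matrix, and finds the lower tail of the least singular value at thresholds polynomially below the hard edge scale. Vianna \cite{Vi} treats ratios of two matrices by means of random entire functions. For products of several factors, Kopel, O'Rourke and Vu \cite{KOV} prove local universality of the complex eigenvalues under moment matching, together with least singular value bounds. We know of no earlier proof that \eqref{meijer} is universal for $M\ge2$, nor of any universality result at the origin for \eqref{W} with indefinite $H$ and independent non-Gaussian entries. The purpose of this paper is to prove both.

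\subsection{Main results}

For a Hermitian matrix $W$ put $F_W(z)=\prod(1-z/\lambda)$, the product being over the nonzero eigenvalues of $W$. Let $\LP$ be the closure of the set of these polynomials under locally uniform convergence; this is the normalised Laguerre--P\'olya class. Convergence in law is denoted by $\Rightarrow$. Point processes on $\R$ carry the vague topology, so by Hurwitz's theorem convergence in $\LP$ implies convergence of the zeros.

Our first result says that the entries of the factors are invisible at the origin, whatever $H$ is. Any scaling can be absorbed into $H$.

\begin{thm}[Invariance principle]\label{inv}
Let the factors be admissible, and let $H=H_n$ be invertible with probability tending to one.

(i) If $F_{H}\Rightarrow F$ in $\LP$, then $W_M$ has rank $n$ with probability tending to one, and $F_{W_M}\Rightarrow F^{(M)}$. The law of $F^{(M)}$ depends only on the law of $F$ and on $\nu_1,\dots,\nu_M$.

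(ii) If $F\not\equiv1$ almost surely, then $F^{(M)}$ has a zero almost surely. If $F$ is almost surely not a polynomial, then $F^{(M)}$ has infinitely many zeros almost surely.

(iii) Suppose that, for Ginibre factors, the nonzero eigenvalues of $W_M$ converge in law to a point process on $\R$ that almost surely has no point at $0$. Then $F_H$ is tight in $\LP$, and the same convergence holds for all admissible factors.
\end{thm}

Write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms.

\begin{cor}\label{corM}
Let the factors be admissible and suppose that $\|H^{-1}\|_2/|\tr H^{-1}|\to0$ in probability. Then the nonzero eigenvalues of $(\tr H^{-1})W_M$ converge in law to the determinantal process on $(0,\infty)$ with kernel \eqref{meijer}. In particular this holds for $n$ times the squared singular values of $G_1\cdots G_M$.
\end{cor}

To state the key result we need some notation. Let
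\begin{equation}\label{w}
w(t)=\frac1{2\pi i}\int_{\Re s=1/2}t^{-s}\prod_{m=1}^M\Gamma(\nu_m+s)\,ds
\end{equation}
be the multiplicative convolution of the functions $t^{\nu_m}e^{-t}$. For $\epsilon>0$ and real $x,y$ with $y\neq0$, define
\begin{align}
f_\epsilon(x,u)&=\oint\prod_{m=1}^M\frac{e^{s_m}\,ds_m}{2\pi i\,s_m^{\nu_m+1}}\ \exp\Big\{\frac{\epsilon^2x^2}{2(s_1\cdots s_M)^2}-\frac{xu}{s_1\cdots s_M}\Big\},\\
g_\epsilon(y,v)&=\int_0^\infty w(t)\exp\Big\{-\frac{\epsilon^2y^2}{2t^2}+\frac{yv}{t}\Big\}\frac{dt}t ,
\end{align}
where each $s_m$ circles the origin anticlockwise. For $\epsilon=0$ and nonreal $v$ we put, with the principal branch,
\[
f_0(x,u)=G^{1,0}_{0,M+1}\Big({-\atop 0,-\nu_1,\dots,-\nu_M}\Big|xu\Big),\qquad
g_0(y,v)=G^{M+1,0}_{0,M+1}\Big({-\atop 0,\nu_1,\dots,\nu_M}\Big|-yv\Big).
\]
Let $\cC$ be the hyperbola $\Re v^2=-1$, with the upper branch oriented leftwards and the lower branch rightwards. All our limiting kernels have one of the forms
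\begin{align}
\cK_\epsilon(x,y)&=\frac1{2\pi i}\int_{-i}^{i}f_\epsilon(x,v)g_\epsilon(y,v)\,dv,\\
\cK_{\epsilon,\Psi}(x,y)&=\cK_\epsilon(x,y)+\frac1{(2\pi i)^2}\int_{i\R}du\int_{\cC}dv\,f_\epsilon(x,u)g_\epsilon(y,v)\frac{\Psi(u)}{\Psi(v)}\frac1{u-v}.\label{KPsi}
\end{align}
The first integral is along the imaginary axis. Both integrals will be seen to converge absolutely.

A \emph{Wigner matrix} $V$ is a Hermitian matrix whose entries $V_{ij}$, $i\le j$, are independent and centred, with $\E|V_{ij}|^2=1$, with $\E V_{ij}^2=0$ for $i<j$, and with $\E|V_{ij}|^k\le C_k$ for every $k$. The Gaussian case is the GUE. We take
\[
H=B+V,\qquad B=\operatorname{diag}(b_1,\dots,b_n).
\]
Fix $r\ge0$. We assume that the measures $\mu_n=\frac1n\sum_{j>r}\delta_{b_j/\sqrt n}$ are symmetric about $0$, are supported in a fixed compact set, and converge weakly to $\mu$. The phase is determined by
\[
\kappa=\int x^{-2}\,d\mu(x)\in(0,\infty].
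\]
If $\kappa>1$, the numbers $b_1,\dots,b_r$ are arbitrary. If $\kappa\le1$, we assume that the supports of the $\mu_n$ avoid a fixed neighbourhood of $0$. We then also assume, with $\epsilon_n$ as below and some $0\le p\le r$, that $\epsilon_nb_l\to a_l\in\R$ for $l\le p$ and $|\epsilon_nb_l|\to\infty$ for $p<l\le r$.

\begin{thm}[Universal phase transition at the origin]\label{main}
Define $\epsilon_n$ and $\cK$ as follows.

(i) If $\kappa>1$, let $y_*>0$ solve $\int(x^2+y_*^2)^{-1}d\mu=1$. Put $\epsilon_n=(y_*\sqrt n)^{-1}$ and $\cK=\cK_0$.

(ii) If $\kappa=1$, put $\kappa_4=\int x^{-4}d\mu$ and suppose that $\sqrt{n/\kappa_4}\,\big(1-\int x^{-2}d\mu_n\big)\to\tau\in\R$. Put
\[
\epsilon_n=(\kappa_4/n)^{1/4},\qquad \cK=\cK_{0,\Psi},\qquad \Psi(z)=e^{\tau z^2/2-z^4/4}\prod_{l=1}^p(z-a_l).
\]

(iii) If $\kappa<1$, put
\[
\epsilon_n=1,\qquad \cK=\cK_{1,\Psi},\qquad \Psi(z)=e^{(1-\kappa)z^2/2}\prod_{l=1}^p(z-a_l).
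\]

Let the factors be admissible. Suppose either that $V$ is a GUE matrix, or that $V$ is any Wigner matrix and $r=0$. Then in each case the nonzero eigenvalues of $W_M/\epsilon_n$ converge in law to the determinantal process with kernel $\cK$. In case (iii) this process has infinitely many points almost surely.

If $V$ and the factors are Gaussian, the correlation kernel $K_n$ of $W_M$ satisfies $\epsilon_nK_n(\epsilon_nx,\epsilon_ny)\to\cK(x,y)$ uniformly for $x,y$ in compact subsets of $\R\setminus\{0\}$.
\end{thm}

\begin{remark}
The model of \cite{Liu} is the Gaussian case with $\mu=\frac12(\delta_a+\delta_{-a})$; the matrix called $H$ there is our $H/\sqrt2$. In this case $\kappa=a^{-2}$ and $y_*=\sqrt{1-a^2}$, and $\cK_0$ is the kernel of \cite{FIL}. So part (i) settles the conjecture in \cite[Remark 1]{Liu}. Shrinking $\cC$ to its asymptotes turns the kernel in (ii) into Liu's critical kernel.
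\end{remark}

\begin{remark}
Part (iii) corrects \cite[Theorem 3(iii)]{Liu}. The limit stated there keeps only the residues at $a_1,\dots,a_p$. It has rank at most $p$ and would allow at most $p$ points, whereas for $M\ge1$ there are infinitely many. The argument in \cite{Liu} discards two unbounded pieces of the $v$-contour close to the real axis, but on one of them $g_1(y,v)$ grows like $e^{v^2/2}$. Our statement is consistent with the blow-up of the global density predicted in \cite[Section 4]{Liu}.
\end{remark}

Section \ref{s2} proves Theorem \ref{inv} and Corollary \ref{corM}. Section \ref{s3} proves Theorem \ref{main} when $V$ is a GUE matrix, and Section \ref{s4} extends it to Wigner matrices. Section \ref{s5} records what remains open.

\section{Invariance principle for the factors}\label{s2}

We begin with some standard facts; see \cite{OV,As}. Every $F\in\LP$ has the form
\[
F(z)=e^{-\gamma_1z-\gamma_2z^2/2}\prod_j(1-\alpha_jz)e^{\alpha_jz},\qquad \gamma_1,\alpha_j\in\R,\quad\gamma_2\ge0,\quad\sum_j\alpha_j^2<\infty .
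\]
Define $p_k(F)$ by $\log F=-\sum_k p_kz^k/k$. Then $p_k(F_W)=\tr (W^+)^k$, where $+$ denotes the Moore--Penrose inverse. Since $|F(z)|\le\exp(|p_1z|+p_2|z|^2/2)$, the sets $\{|p_1|+p_2\le C\}$ are compact. Hence $\sum_k2^{-k}\min(1,|p_k(F)-p_k(\tilde F)|)$ is a complete metric for the topology of $\LP$.

Following Olshanski and Vershik \cite{OV}, associate with $F$ the $k\times k$ random matrix
\[
X_k(F)=\gamma_1I+\sqrt{\gamma_2}\,V+\sum_j\alpha_j(\xi_j\xi_j^*-I),
\]
where $V$ is GUE and the $\xi_j$ are independent standard complex Gaussian vectors. Let $A$ be an $m\times m$ Hermitian matrix and $U$ a Haar distributed $m\times k$ isometry. As $m\to\infty$,
\begin{equation}\label{OV}
\det(1-zA)\to F(z)\quad\text{implies}\quad mU^*AU\Rightarrow X_k(F).
\end{equation}
Indeed, $U=\Xi(\Xi^*\Xi)^{-1/2}$ with $\Xi$ Ginibre, and $\Xi^*\Xi/m\to I$. For Hermitian $T$ with eigenvalues $t_j$ we have $\E e^{i\tr T\Xi^*A\Xi}=\prod_j\det(1-it_jA)^{-1}$, which tends to $\prod_jF(it_j)^{-1}=\E e^{i\tr TX_k(F)}$.

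Theorem \ref{inv} follows by iterating a statement about one factor.

\begin{prop}\label{one}
For $F\in\LP$ and $\nu\ge0$ there is a probability measure $\mathcal T_\nu(F)$ on $\LP$ with the following property. Let $W$ be deterministic Hermitian $N\times N$ matrices of rank $n\to\infty$ with $F_W\to F$, and let $G$ be admissible of size $N\times(n+\nu)$. Then $G^*WG$ has rank $n$ with probability tending to one, and the law of $F_{G^*WG}$ tends to $\mathcal T_\nu(F)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{inv}]
(i) Every $F\in\LP$ is the limit of a sequence $F_W$ as in Proposition \ref{one}. A diagonal argument therefore shows that $\mathcal T_\nu$ is continuous. By passing to subsequences, the convergence is then uniform over all $W$ with $F_W$ in a given compact set. So the proposition extends to random $W$ independent of $G$, and the limit is the mixture of the laws $\mathcal T_\nu(F)$. Apply this $M$ times.

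(ii) By induction it suffices to treat $\mathcal T_\nu(F)$ with $F$ deterministic. Take $k=1$ if $F\not\equiv1$, and any $k$ if $F$ is not a polynomial. Then $X_k(F)$ is almost surely invertible. To see this, suppose first that $\gamma_2>0$ or that at least $k$ of the $\alpha_j$ are nonzero. Conditionally on the other variables, $\det X_k(F)$ is then a nonzero polynomial in $V$, or in $k$ of the $\xi_j$. In the remaining case $F=e^{-cz}\prod_j(1-\alpha_jz)$ is a finite product with $c\ne0$, and the determinant equals $c^k$ when all $\xi_j$ vanish.

We may compute $\mathcal T_\nu(F)$ with $N=n$ and $G$ Ginibre. The eigenvectors $U$ belonging to the $k$ smallest eigenvalues $\lambda_1\le\dots\le\lambda_k$ of $\Sigma=GG^*$ form a Haar isometry. Compressing to their span, we see that the $k$th largest singular value of $\Sigma^{-1/2}W^{-1}\Sigma^{-1/2}$ is at least
\[
s_{\min}(nU^*W^{-1}U)/(n\lambda_k).
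\]
The numerator converges in law to a positive variable by \eqref{OV}. The denominator is tight by the Bessel limit at the hard edge \cite[Chapter 7]{Fo}. Hence the $k$th smallest modulus of a zero of $F_{G^*WG}$ is tight, and the limit has at least $k$ zeros.

(iii) Put $\sigma=|\tr H^{-1}|+\|H^{-1}\|_2$. Then $F_{\sigma H}$ lies in the compact set $\{|p_1|+\sqrt{p_2}=1\}$, which does not contain $1$. Let $\lambda$ be the least modulus of a nonzero eigenvalue of $W_M$ with Ginibre factors. Applying (i) and (ii) to $\sigma H$ along subsequences shows that $\sigma\lambda$ is tight. By hypothesis $1/\lambda$ is tight. So $\sigma$ is tight, and therefore $F_H$ is tight. Along any subsequence on which $F_H$ converges in law, (i) gives the same limit for all admissible factors.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corM}]
For $(\tr H^{-1})H$ we have $p_1=1$ and $p_2\to0$, so the associated function tends to $e^{-z}$. The same is true for $nI_n$. By Theorem \ref{inv}(i) the limit is that of $nI_n$ with Ginibre factors, which is identified in \cite[Theorem 5.3]{KZ}.
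\end{proof}

We turn to Proposition \ref{one}. As in Tao and Vu \cite{TV}, we project the last few columns of $G$ onto the orthogonal complement of the others, where they become Gaussian. The new ingredient is a family of approximate martingales. They show that revealing the other columns preserves the moments of $W^+$ and leaves a negligible remainder.

Put $A=W^+$ and choose $L_0$ with $|\tr A|,\tr A^2\le L_0$ for all $n$. Let $\Pi_n$ be the projection onto the range of $W$ and put $Y=\Pi_nG$. For $d=n,n-1,\dots,1$, let $Y_d$ consist of the first $n-d$ columns of $Y$, and let $\cF_d$ be generated by the first $n-d$ columns of $G$. Define
\begin{gather*}
\Pi_d=\Pi_n-Y_dY_d^+,\qquad \Gamma_d=Y_d^{+*}Y_d^+,\\
A_d=\frac nd\,\Pi_dA\Pi_d,\qquad D_d=\sqrt{\frac nd}\;Y_d^+A\Pi_d,\qquad R_d=Y_d^+AY_d^{+*},\\
\beta_d=\frac dn(1+\tr\Gamma_d),\qquad \eta_d=\frac{d^2}{n^2}\tr\Gamma_d^2,\qquad \zeta_d=\|D_d\|_2^2 .
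\end{gather*}
Thus $A_n=A$, $\beta_n=1$ and $\eta_n=\zeta_n=0$. Matrices are padded with zero rows and columns where necessary. Let $q_d=x^*\Pi_dx$, where $x$ is column $n-d+1$ of $G$. Let $\cA_S\in\cF_S$ be the event that $q_d\ge d/2$ for $S<d\le n$, and that
\begin{equation}\label{good}
|\tr A_d|\le L_0+1,\quad \tr A_d^2\le L_0+1,\quad\beta_d\le2,\quad\zeta_d\le1\qquad(S\le d\le n).
\end{equation}
On $\cA_S$ the columns of $Y_S$ are independent and $\Pi_S$ has rank $S$. The following estimates are proved at the end of this section.

\begin{prop}\label{mart}
For every $k\ge1$ there is $C=C(k,L_0,C_0)$ such that, for $2\le S\le n$,
\begin{gather}
\P(\cA_S^c)+\E\,\one_{\cA_S}\big(|\tr A_S^k-\tr A^k|+|\beta_S-1|+\eta_S+\zeta_S\big)\le CS^{-1/2},\label{m1}\\
\E\,\one_{\cA_S}\|R_S\|_1\le CS^{-1/4},\qquad \E\,\one_{\cA_S}\sum_i(\Pi_S)_{ii}^2\le CS^2/n.\label{m2}
\end{gather}
\end{prop}

\begin{proof}[Proof of Proposition \ref{one}]
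The symbols $o_P(1)$ and $O_P(1)$ refer to the limit $n\to\infty$ followed by $S\to\infty$. We work on $\cA_S$. Let $P_d$ be an $\cF_d$-measurable isometry with $P_dP_d^*=\Pi_d$. By \eqref{adm}, \eqref{m2} and Lyapunov's theorem, we have the following for fixed $d$.
\begin{quote}
(CLT) Conditionally on the earlier columns, the images under $P_d^*$ of any fixed number of later columns are asymptotically independent standard complex Gaussian vectors. This holds in probability on $\cA_d$ as $n\to\infty$.
\end{quote}

\emph{Step 1: the limit of $A_k$.} Fix $k$ and let $S>k$. By (CLT), the range of $\Pi_k$ is asymptotically a uniformly distributed $k$-dimensional subspace of the range of $\Pi_S$, independent of $A_S$. The matrix $kA_k$ is the compression of $SA_S$ to this subspace. By \eqref{m1}, the distance from $\det(1-zA_S)$ to $F$ is $o_P(1)$. Let $n\to\infty$ and then $S\to\infty$, and use \eqref{OV}. We find that
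\begin{equation}\label{corner}
\text{the spectrum of }kP_k^*A_kP_k\text{ converges in law to that of }X_k(F).
\end{equation}

\emph{Step 2: a block decomposition.} Let $X$ consist of the last $S+\nu$ columns of $G$. Put $P=P_S$ and
\[
Z=P^*X,\qquad L=\sqrt{\frac Sn}\begin{pmatrix}-Y_S^+X\\ I_{S+\nu}\end{pmatrix},\qquad \Lambda=L^*L=\frac Sn(I+X^*\Gamma_SX).
\]
By (CLT), $Z$ has rank $S$ with probability tending to one on $\cA_S$. Then $Y$ and $G^*WG=Y^*WY$ have rank $n$, which proves the first assertion.

Since $\sqrt{n/S}\,YL=PZ$, the matrix $Y^\sharp=\sqrt{n/S}\,LZ^+P^*+Y_S^+$ satisfies $YY^\sharp=\Pi_n$, and $\ker Y=L\ker Z$. Hence $Y^+=QY^\sharp$, where $Q$ is the projection onto $(L\ker Z)^\perp$, which has codimension $\nu$. As $(Y^*WY)^+=Y^+AY^{+*}$, we obtain $F_{G^*WG}(z)=\det(1-zQTQ)$, where
\begin{equation}\label{T}
T=LT_0L^*+LJ+J^*L^*+R_S,\qquad T_0=Z^+P^*A_SPZ^{+*},\qquad J=Z^+P^*D_S^* .
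\end{equation}
We claim that for every $k$,
\begin{equation}\label{claim}
\tr(QTQ)^k-\tr T_0^k=o_P(1).
\end{equation}

\emph{Step 3: proof of \eqref{claim} when $X$ is Gaussian.} Given $\cF_S$, the matrices $Z$ and $Y_S^+X$ are independent. Write $Z^+=\sum_{j\le S}\sigma_ja_jb_j^*$ with $\sigma_1\ge\dots\ge\sigma_S$, where $(b_j)$ is a Haar basis independent of $(\sigma_j)$. Put $\varrho_j^2=\sum_{i\ge j}\sigma_i^2$.

Delete $m\ge1$ rows of $Z$. Interlacing and the mean of the inverse Wishart matrix give $\E\varrho_{m+1}^2\le(S-m)/(m+\nu)$. Hence $\E\varrho_j^2\le CS/j$ and $\E\sigma_j^2\le CS/j^2$ for $j\ge2$. Also $\sigma_1^2=O_P(S)$ by \cite{Ed}.

By \eqref{good}, $\E_b|b_i^*P^*A_SPb_j|^2\le C/S^2$. Split the matrix of $T_0$ in the basis $(a_j)$ into the hooks $\{(i,j),(j,i):i\ge j\}$. Each hook is a sum of two matrices of rank at most one, so
\[
\E_b\|T_0\|_1\le\frac CS\sum_j\sigma_j\varrho_j=O_P(1).
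\]
Similarly $\E_b\|J\|_2^2=\varrho_1^2\zeta_S/S=o_P(1)$.

Now condition on $\cF_S$ and $Z$, and write $\E'$ for the remaining expectation. Then $\E'\Lambda=\beta_SI$, and for unit vectors $a,a'$,
\begin{equation}\label{Lam}
\E'|a^*(\Lambda-I)a'|^2\le\varepsilon^2:=(\beta_S-1)^2+\eta_S=o_P(1).
\end{equation}
Thus $\E'\|LJ\|_2^2=\beta_S\|J\|_2^2$. The last $S+\nu$ columns of $J$ vanish, so $\tr LJ$ is a centred linear form in $Y_S^+X$, and its variance is at most $\beta_S\|J\|_2^2$. Together with \eqref{m2}, this shows that $T-LT_0L^*$ has trace and Hilbert--Schmidt norm $o_P(1)$. Conjugation by $Q$ preserves both properties, because $I-Q$ has rank $\nu$.

Let $K$ be an isometry onto $\ker Z$. Then
\[
L^*QL=\Lambda-\Lambda K(K^*\Lambda K)^{-1}K^*\Lambda .
\]
Write $T_0=U\mathcal SU^*$, where $\mathcal S$ is a diagonal sign matrix and the columns of $U$ are eigenvectors of $T_0$ with nonzero eigenvalues, scaled by the square roots of the moduli of these eigenvalues. Then $\|U\|_2^2=\|T_0\|_1$ and $U^*K=0$. By \eqref{Lam}, $K^*\Lambda K=I+o_P(1)$ and
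\[
\E'\|U^*(\Lambda-I)U\|_2^2\le\varepsilon^2\|T_0\|_1^2,\quad
\E'|\tr\mathcal SU^*(\Lambda-I)U|\le\varepsilon\|T_0\|_1,\quad
\E'\|U^*\Lambda K\|_2^2\le\nu\varepsilon^2\|T_0\|_1 .
\]
So $\mathcal SU^*L^*QLU-\mathcal SU^*U$ has trace and Hilbert--Schmidt norm $o_P(1)$. These two matrices have the same power sums as $QLT_0L^*Q$ and $T_0$ respectively. Finally, for $k\ge2$,
\[
|\tr T_1^k-\tr T_2^k|\le k\max(\|T_1\|_2,\|T_2\|_2)^{k-1}\|T_1-T_2\|_2 .
\]
Applying this inequality twice proves \eqref{claim} for Gaussian $X$.

\emph{Step 4: general $X$.} Fix $S$, and let $S'\to\infty$ sufficiently slowly with $n$. By (CLT) we can couple $X$ with a Ginibre matrix $\tilde X$, independent of $\cF_S$, so that $\|\Pi_{S'}(X-\tilde X)\|\to0$ in probability on $\cA_S$. We have
\[
Y_S^+=Y_S^+\Pi_{S'}+Y_{S'}^+,\qquad \|Y_S^+\|^2\le\frac{2n}S,\qquad \E\,\one_{\cA_S}\|Y_{S'}^+X\|_2^2\le\frac{2n(S+\nu)}{S'},
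\]
and the last bound also holds for $\tilde X$. Hence $\|Z-\tilde Z\|+\|L-\tilde L\|\to0$ in probability on $\cA_S$.

For fixed $S$ the norms $\|\tilde Z^+\|$ and $\|\tilde L\|$ are tight. Moreover $\tilde K^*\tilde\Lambda\tilde K\ge1/2$ outside an event whose probability vanishes in our double limit. Under such bounds, replacing $X$ by $\tilde X$ changes $Q$, $T$ and $T_0$ by matrices of bounded rank whose norms tend to zero. So \eqref{claim} holds in general, and we may take $Z$ Ginibre and independent of $\cF_S$ in $T_0$.

\emph{Step 5: conclusion.} For Ginibre $Z$, the law of $\det(1-zT_0)$ depends on $A_S$ only through its spectrum, and does so continuously. By \eqref{corner}, for fixed $S$ it converges to the law $\mathcal M_S$ of $\det(1-zS^{-1}Z^+X_S(F)Z^{+*})$, which depends only on $F$, $\nu$ and $S$. By \eqref{claim}, the Prokhorov distance between the law of $F_{G^*WG}$ and $\mathcal M_S$ tends to zero as $n\to\infty$ and then $S\to\infty$. So $(\mathcal M_S)$ is a Cauchy sequence, and its limit $\mathcal T_\nu(F)$ is also the limit of the laws of $F_{G^*WG}$.
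\end{proof}

\begin{proof}[Proof of Proposition \ref{mart}]
Work on $\cA_d$. Let $\E_d$ be the expectation over the next column $x$, and put $q=q_d$. For a matrix $O$ independent of $x$, \eqref{adm} gives
\begin{equation}\label{quad}
\E_d\,x^*Ox=\tr O,\qquad \E_d|x^*Ox-\tr O|^2\le C\|O\|_2^2 .
\end{equation}
In particular $\E_d(q-d)^2\le Cd$. We also have
\begin{equation}\label{lower}
\P_d(q<d/2)\le Cd^{-2}.
\end{equation}
Indeed, $\sum_i(\Pi_d)_{ii}|x_i|^2$ is a sum of independent nonnegative variables with mean $d$, and their second moments sum to at most $C_0d$. It is therefore below $3d/4$ with probability at most $e^{-d/(32C_0)}$. The off-diagonal part of $q$ has fourth moment at most $C\|\Pi_d\|_2^4=Cd^2$, by two applications of Burkholder's inequality.

Put $u=\Pi_dx/\sqrt q$ and $\ell=\sqrt{d/n}\,\binom{-Y_d^+x}{1}$. Greville's formula \cite{Gr} for adding a column reads
\begin{equation}\label{grev}
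\Pi_{d-1}=\Pi_d-uu^*,\qquad Y_{d-1}^+=Y_d^++\sqrt{n/d}\;\ell\,x^*\Pi_d/q .
\end{equation}
Note that $Y_d^+\Pi_d=0$, that $\E_d\|\ell\|^2=\beta_d$, and that $\eta_d\le\beta_d^2$, so $\E_d\|\ell\|^4\le C$. We claim that each of the sequences $\phi_d=\tr A_d^k,\ \beta_d,\ \eta_d,\ \zeta_d$ satisfies
\begin{equation}\label{rec}
\phi_{d-1}=\Big(1+\frac jd+O(d^{-2})\Big)\Big(\phi_d+\frac\Theta q+\frac{\Theta'}{q^2}\Big),\qquad \E_d\Theta=-j\phi_d,\qquad \E_d\Theta^2+\E_d|\Theta'|\le C,
\end{equation}
with $j=k,-1,-2,1$ respectively. In each case the moment bounds follow from \eqref{good}, \eqref{quad} and the Cauchy--Schwarz inequality.

First, $\tr A_{d-1}^k=(\frac d{d-1})^k\tr((I-uu^*)A_d)^k$. On expanding, the terms linear in $uu^*$ give $\Theta=-kx^*A_d^kx$. Each higher term is a product of at least two bounded factors $u^*A_d^iu=x^*A_d^ix/q$.

Next, \eqref{grev} gives $Y_{d-1}^+Y_{d-1}^{+*}=Y_d^+Y_d^{+*}+\frac n{dq}\ell\ell^*$. Hence
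\[
\beta_{d-1}=\frac{d-1}d\Big(\beta_d+\frac{\|\ell\|^2}q\Big),\qquad
\eta_{d-1}=\Big(\frac{d-1}d\Big)^2\Big(\eta_d+\frac{2d^2}{n^2}\frac{x^*\Gamma_d^2x}q+\frac{\|\ell\|^4}{q^2}\Big).
\]

Finally, $D_{d-1}=\sqrt{\frac d{d-1}}\,(D_d+\ell x^*A_d/q)(I-uu^*)$. So $\zeta_d$ satisfies \eqref{rec} with
\begin{align*}
\Theta&=2\Re(x^*A_dD_d^*\ell)-\|D_dx\|^2,\\
\Theta'&=\|\ell\|^2\big(\|A_dx\|^2-(x^*A_dx)^2/q\big)-2\Re(x^*D_d^*\ell)\,x^*A_dx .
\end{align*}
Here $0\le(x^*A_dx)^2/q\le\|A_dx\|^2$ and $D_d^*\ell=-\sqrt{d/n}\,D_d^*Y_d^+x$. The quadratic forms $x^*A_dD_d^*\ell$ and $x^*D_d^*\ell$ have trace zero because $Y_d^+\Pi_d=0$. They have bounded Hilbert--Schmidt norm because $\frac dn\|Y_d^+\|_2^2\le2$. This proves \eqref{rec}.

Write $1/q=1/d+(d-q)/(dq)$. On $\{q\ge d/2\}$, \eqref{rec} becomes
\[
\phi_{d-1}-\phi_d=\frac{\Theta-\E_d\Theta}d+e_d,\qquad \E_d|e_d|\one_{q\ge d/2}\le Cd^{-3/2}.
\]
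Define
\[
\tilde\phi_d=\phi_n+\sum_{d<i\le n}\one_{\cA_i}\Big(\frac{\Theta_i-\E_i\Theta_i}i+e_i\one_{q_i\ge i/2}\Big).
\]
Doob's inequality gives $\E\max_{d\ge S}|\tilde\phi_d-\phi_n|\le CS^{-1/2}$, and $\tilde\phi_d=\phi_d$ on $\cA_{d+1}\cap\{q_{d+1}\ge(d+1)/2\}$. If $\cA_S$ fails, consider the first stage at which a condition is violated. Either $q_d<d/2$ on $\cA_d$ for some $d>S$, or one of the four processes $\tilde\phi$ corresponding to \eqref{good} has moved by at least $1$. With \eqref{lower}, this proves \eqref{m1}.

For \eqref{m2}, note that \eqref{grev} gives
\[
R_{d-1}-R_d=\frac{\ell x^*D_d^*+D_dx\ell^*}q+\frac{x^*A_dx}{q^2}\,\ell\ell^* .
\]
Hence $\E_d\|R_{d-1}-R_d\|_1\one_{q\ge d/2}\le C(\sqrt{\zeta_d}/d+d^{-2})$. By \eqref{m1}, $\E\one_{\cA_d}\sqrt{\zeta_d}\le Cd^{-1/4}$. Summing over $d>S$ gives the first bound.

For the second, if $(\Pi_d)_{ii}\neq0$ then $(\Pi_{d-1})_{ii}=(\Pi_d)_{ii}(1-\Theta/q)$, where $\Theta=|(\Pi_dx)_i|^2/(\Pi_d)_{ii}$ has mean $1$ and bounded second moment. The same expansion of $1/q$, together with \eqref{lower}, gives
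\[
\E_d(1-\Theta/q)^2\one_{q\ge d/2}\le1-2/d+Cd^{-3/2}.
\]
Multiplying over $d>S$ yields $\E\one_{\cA_S}(\Pi_S)_{ii}^2\le C(S/n)^2(\Pi_n)_{ii}^2$. It remains to note that $\sum_i(\Pi_n)_{ii}^2\le n$.
\end{proof}

\section{Double integral and scaling limits at the origin}\label{s3}

In this section $V$ is a GUE matrix. For any Hermitian source $B$ with eigenvalues $b_j$ and any $0<\epsilon\le1$, put
\begin{equation}\label{Psin}
\Psi_n(z)=c_ne^{z^2/(2\epsilon^2)}\prod_{j=1}^n(z-\epsilon b_j),\qquad\text{with $c_n$ chosen so that }|\Psi_n(i)|=1 .
\end{equation}
Liu \cite[Proposition 1 and Theorem 2]{Liu} proved that for Ginibre factors the nonzero eigenvalues of $W_M$ are determinantal. In our normalisation his formula for the kernel is
\begin{equation}\label{liu}
\epsilon K_n(\epsilon x,\epsilon y)=\frac1{(2\pi i)^2}\int du\oint dv\,f_\epsilon(x,u)g_\epsilon(y,v)\frac{\Psi_n(u)}{\Psi_n(v)}\frac1{u-v}.
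\end{equation}
Here $v$ encircles the zeros of $\Psi_n$ anticlockwise, and $u$ runs up a vertical line to the left of the $v$-contour. The following criterion, proved at the end of the section, handles all three phases with the same contours.

\begin{prop}\label{crit}
Let the factors be Ginibre. Take $\epsilon=\epsilon_n$ in \eqref{Psin}, and suppose that $\inf_{\cC}|\Psi_n|\ge c>0$. Assume one of the following.

(A) $\epsilon_n\to0$, and $|\Psi_n(i\sqrt\xi)|$ is uniformly bounded for $\xi\in[\frac12,2]$ and tends to $0$ for each such $\xi\ne1$. In this case put $\cK=\cK_0$.

(B) Either $\epsilon_n\to\epsilon_\infty=0$ or $\epsilon_n\equiv\epsilon_\infty=1$. Also $\Psi_n\to\Psi$ locally uniformly, and $\Psi(iy)\to0$ as $y\to\infty$. In this case put $\cK=\cK_{\epsilon_\infty,\Psi}$.

Then $\epsilon_nK_n(\epsilon_nx,\epsilon_ny)\to\cK(x,y)$ locally uniformly on $(\R\setminus\{0\})^2$. The nonzero eigenvalues of $W_M/\epsilon_n$ converge in law, on $\R$, to the determinantal process with kernel $\cK$, which has no point at $0$.
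\end{prop}

\begin{proof}[Proof of Theorem \ref{main} for a GUE matrix]
For $v=v_1+iv_2\in\cC$ and real $b$ we have
\[
|v^2-b^2|\ge1+b^2,\qquad |v-b|^2=(v_1-b)^2+v_1^2+1\ge\tfrac12(1+b^2).
\]
The modulus of the Gaussian factor in \eqref{Psin} is constant on $\cC$. Pairing $b_j$ with $-b_j$ for $j>r$, we obtain $|\Psi_n|\ge2^{-r/2}$ on $\cC$ in all three cases.

(i) Let $y_n>0$ solve $\int(x^2+y_n^2)^{-1}d\mu_n=1$. Then $y_n\to y_*$, so we may use $\epsilon_n=(y_n\sqrt n)^{-1}$. For $\xi\in[\frac12,2]$, the $r$ exceptional factors contribute $O(1)$ to the logarithm, and
\[
\log|\Psi_n(i\sqrt\xi)|=\frac n2\Big(-y_n^2(\xi-1)+\int\log\frac{y_n^2\xi+x^2}{y_n^2+x^2}\,d\mu_n\Big)+O(1).
\]
The bracket and its derivative vanish at $\xi=1$, and its second derivative is at most $-c$. So (A) holds.

(ii) and (iii). Up to a constant, the logarithm of the Gaussian factor times the factors with $j>r$ equals
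\[
\frac{z^2}{2\epsilon_n^2}\Big(1-\int x^{-2}d\mu_n\Big)-\frac{z^4}{4n\epsilon_n^4}\int x^{-4}d\mu_n+O\Big(\frac{|z|^6}{n^2\epsilon_n^6}\Big).
\]
This tends to $\tau z^2/2-z^4/4$ in case (ii) and to $(1-\kappa)z^2/2$ in case (iii). After normalisation, the exceptional factors tend to $\prod_{l\le p}(z-a_l)$. So (B) holds, up to an irrelevant constant factor in $\Psi$.

Proposition \ref{crit} now proves the theorem for Ginibre factors. Theorem \ref{inv}(iii), applied to $H/\epsilon_n$, extends the convergence in law to admissible factors.

It remains to count the points in case (iii). By Theorem \ref{inv}(iii), $F_H$ is tight. With probability tending to one, all but $r$ eigenvalues of $H$ have modulus at most $C\sqrt n$. Order the $\alpha_j$ by decreasing modulus. For each fixed $k$, the continuous functional $p_2-\sum_{j\le k}\alpha_j^2$ of $F_H$ is then at least $(n-r-k)/(C^2n)$. So every subsequential limit of $F_H$ has $\gamma_2\ge C^{-2}$ and is not a polynomial. Theorem \ref{inv}(ii) finishes the proof.
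\end{proof}

The proof of Proposition \ref{crit} rests on bounds that are uniform in $\epsilon$.

\begin{prop}\label{bounds}
For $0\le\epsilon\le1$, bounded $x$ and all $y\ne0$,
\begin{equation}\label{fg}
|f_\epsilon(x,u)|\le Ce^{|u|},\qquad |g_\epsilon(y,v)|\le C|yv|^{-1/2}\quad\text{if }\Re v^2\le0,\ v\neq0 .
\end{equation}
As $\epsilon\to0$, we have $f_\epsilon\to f_0$ locally uniformly, and $g_\epsilon\to g_0$ locally uniformly on $\{y\ne0,\ \Re v^2<0\}$. For fixed $\epsilon>0$ and $y\ne0$,
\begin{equation}\label{arc}
|e^{-v^2/(2\epsilon^2)}g_\epsilon(y,v)|\le C(1+|v|)^{1/2}\qquad\text{if }\Re v^2\ge-1 .
\end{equation}
\end{prop}

\begin{proof}
For $f_\epsilon$, integrate over $|s_1|=1+\sup|x|$ and over unit circles in the other variables. Expanding the exponential at $\epsilon=0$ gives the series of $f_0$.

For $g_\epsilon$, by symmetry we may take $y>0$ and $v=v_1+iv_2$ with $v_2\ge0$. By \eqref{w}, $w$ is analytic for $|\arg t|\le\pi/3$ and satisfies $|w(t)|\le C|t|^{-1/2}$ there. So in
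\[
g_\epsilon(y,v)=\int_0^\infty\frac{w(y/\lambda)}\lambda\,e^{-\epsilon^2\lambda^2/2+\lambda v}\,d\lambda
\]
we may deform the path within the sector $0\le\arg\lambda\le\pi/3$, where $|w(y/\lambda)/\lambda|\le C|y\lambda|^{-1/2}$.

Suppose that $v_2\ge|v_1|$. Follow the ray $\lambda=\varrho e^{i\pi/3}$ up to height $v_2/\epsilon^2$, and then move horizontally to $+\infty$. On the ray we have $\epsilon^2\varrho\le2v_2/\sqrt3$, so the exponent has real part
\[
\frac{\epsilon^2\varrho^2}4+\frac{\varrho(v_1-\sqrt3v_2)}2\le-\Big(\frac1{\sqrt3}-\frac12\Big)\varrho v_2 .
\]
The ray therefore contributes at most $C(yv_2)^{-1/2}$. On the horizontal part the exponent is $v^2/(2\epsilon^2)-\epsilon^2(\lambda-v/\epsilon^2)^2/2$, with $\lambda-v/\epsilon^2$ real, and $|\lambda|\ge v_2/\epsilon^2$. This part contributes at most $C(yv_2)^{-1/2}e^{\Re v^2/(2\epsilon^2)}$. This proves \eqref{fg} for $\epsilon>0$.

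When $\Re v^2<0$ and $\epsilon\to0$, only the integral over the full ray survives. That integral is the analytic continuation, from $\Re v<0$, of $\int_0^\infty w(t)e^{yv/t}dt/t$. Taking Mellin transforms identifies it with $g_0(y,v)$, and the bound for $\epsilon=0$ follows too.

For \eqref{arc}, the region $-1\le\Re v^2\le0$ is covered by \eqref{fg} and continuity. If $v_1\le-v_2$, use $|g_\epsilon(y,v)|\le g_\epsilon(y,0)$. If $v_1\ge v_2$, take the path along the segment from $0$ to $v/\epsilon^2$ and then horizontally. On the segment $\Re(\lambda-v/\epsilon^2)^2\ge0$, and on the horizontal part the integrand has Gaussian decay.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
In \eqref{liu}, take for the $v$-contour the boundary of $\{\Re v^2\ge-1,\ |v|\le\varrho\}$ with $\varrho$ large, and move the $u$-line to $i\R$. For $\Re v<0$ we cross the pole $u=v$. The residues contribute $-\frac1{2\pi i}\int f_\epsilon g_\epsilon\,dv$ along the left half of the contour, from $i$ to $-i$. This equals $\cK_\epsilon(x,y)$, since the integrand is entire.

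By \eqref{arc}, the two circular arcs contribute $O(\varrho^{3/2-n})$ to the remaining double integral. Letting $\varrho\to\infty$ gives the exact identity
\begin{equation}\label{exact}
\epsilon K_n(\epsilon x,\epsilon y)=\cK_{\epsilon,\Psi_n}(x,y).
\end{equation}

The function
\[
l_n(\xi)=\log|\Psi_n(i\sqrt\xi)|=\text{const}-\frac\xi{2\epsilon_n^2}+\frac12\sum_j\log(\xi+\epsilon_n^2b_j^2)
\]
is concave on $(0,\infty)$, and $l_n(1)=0$. In case (A), for large $n$ this gives $l_n(\xi)\le l_n(\frac12)$ for $\xi\le\frac12$ and $l_n(\xi)\le(\xi-1)l_n(2)$ for $\xi\ge2$. So $\Psi_n\to0$ almost everywhere on $i\R$. In case (B) there is $\xi_0>1$ with $l_n(\xi_0)\le-1$ for large $n$, and $l_n(\xi)\le-(\xi-1)/(\xi_0-1)$ for $\xi\ge\xi_0$. In both cases $|\Psi_n(u)|\le Ce^{-c|u|^2}$ on $i\R$.

By \eqref{fg}, the integrand in \eqref{KPsi} is therefore bounded by
\[
C|y|^{-1/2}e^{|u|-c|u|^2}|v|^{-1/2}|u-v|^{-1}.
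\]
This is integrable over $i\R\times\cC$, because the contours cross at right angles. Dominated convergence in \eqref{exact} gives the locally uniform convergence of the kernels. It also gives $|\epsilon_nK_n(\epsilon_nx,\epsilon_ny)|\le C|y|^{-1/2}$ for bounded $x$ and $y$.

By Hadamard's inequality we may now pass to the limit term by term in the Fredholm expansion of $\E\prod_j(1-\varphi(x_j))$, where the $x_j$ are the rescaled eigenvalues and $\varphi:\R\to[0,1]$ is continuous with compact support. The same bound gives tightness, and shows that the expected number of points in $[-\delta,\delta]$ is $O(\sqrt\delta)$.
\end{proof}

\section{Wigner matrices with external source}\label{s4}

Now let $r=0$ and let $V$ be a Wigner matrix. By Theorem \ref{inv}(i), it is enough to compare $F_{H/\epsilon_n}$ with the corresponding function for a matrix whose product we already understand. We use a Gaussian component as in Johansson \cite{Jo}, and remove it by the comparison method of Tao--Vu \cite{TV2} and Erd\H os--Yau--Yin \cite{EYY}.

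Put $m_n(\omega)=\int(\omega-x)^{-1}d\mu_n(x)$. For $\frac12\le\sigma\le1$ and $\Im\zeta>0$, the equation
\begin{equation}\label{sub}
\omega+\sigma m_n(\omega)=\zeta
\end{equation}
has a unique solution $\omega_\sigma(\zeta)$ in the upper half-plane. It satisfies $\Im\omega_\sigma\ge\Im\zeta$ and
\[
m_n(\omega_\sigma(\zeta))=\int\frac{d\rho_\sigma(x)}{\zeta-x},
\]
where $\rho_\sigma$ is the free convolution of $\mu_n$ with the semicircle law of variance $\sigma$ \cite{Bi}. The measure $\rho_\sigma$ is symmetric and its support is uniformly bounded. We extend $\omega_\sigma$ by reflection. If the left side of \eqref{sub} has a real analytic inverse near $0$ with positive derivative, then by uniqueness this inverse is $\omega_\sigma$, and $\rho_\sigma$ has no mass on the corresponding interval.

We use two results of Erd\H os, Kr\"uger and Schr\"oder on $h=(B+\sqrt\sigma V)/\sqrt n$.

\smallskip
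(L1) \cite[Theorem 2.1 and Corollary 2.3]{EKS1} There is $\delta_0>0$ such that, with probability tending to one, $\|h\|\le C$ and
\[
|\tr(\zeta-h)^{-1}-nm_n(\omega_\sigma(\zeta))|\le n^{1/10}
\]
for all nonreal $\zeta$ with $|\zeta|\le n$ and $\operatorname{dist}(\zeta,\operatorname{supp}\rho_\sigma)\ge n^{-\delta_0}$.

\smallskip
(L2) \cite[Theorem 2.5]{EKS2} Let $\sigma=1$, and suppose that $\min_j|b_j/\sqrt n-\omega_1(\zeta)|\ge c$ whenever $|\Re\zeta|\le c$ and $\Im\zeta>0$. If $0\in\operatorname{supp}\rho_1$, define $\eta_{\rm f}$ by $\rho_1([-\eta_{\rm f},\eta_{\rm f}])=1/n$. If $0$ lies in a gap of length $\Delta\le1$, put $\eta_{\rm f}=\max(\Delta^{1/9}n^{-2/3},n^{-3/4})$. Then for all $\varsigma,D>0$ and $n^\varsigma\eta_{\rm f}\le\eta\le1$,
\[
\P\big(\max_{i,j}|(h-i\eta)^{-1}_{ij}|>C\big)=O(n^{-D}).
\]
The constants depend on $V$ only through its moment bounds.

\begin{proof}[Proof of Theorem \ref{main} for a Wigner matrix: part (iii)]
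For $\sigma=1$, the left side of \eqref{sub} has derivative $1-\kappa+o(1)>0$ at $0$, so it has an inverse on a fixed disc. On that disc
\[
m_n(\omega_1(\zeta))=\zeta-\omega_1(\zeta)=-\Big(\frac\kappa{1-\kappa}+o(1)\Big)\zeta+O(|\zeta|^3).
\]
The bound in (L1) holds on a smaller disc, and it excludes eigenvalues there. Hence
\[
\log F_H(z)=\int_0^{z/\sqrt n}\tr(\zeta-h)^{-1}d\zeta\to-\frac{\kappa z^2}{2(1-\kappa)}
\]
locally uniformly in probability. This limit is the same as for the GUE, so Theorem \ref{inv}(i) and Section \ref{s3} apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for a Wigner matrix: parts (i) and (ii)]
In case (i) we again use $\epsilon_n=(y_n\sqrt n)^{-1}$. Fix $0<\delta<\min(\delta_0/2,1/100)$ and put $t=n^{-\delta}$. Let $\vartheta_{ij}=\vartheta_{ji}$ be independent Bernoulli variables of mean $(1-t)^3$. Define
\[
V'_{ij}=(1-t)^{-3/2}\vartheta_{ij}V_{ij},\qquad \tilde V=\sqrt{1-t}\,V'+\sqrt t\,V^{\rm GUE},\qquad \tilde H=B+\tilde V,
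\]
with an independent GUE matrix. Both $V'$ and $\tilde V$ are Wigner matrices. The moments of the entries of $\tilde V$ agree with those of $V$ up to order three, and differ by $O(t)$ at order four.

\emph{Step 1: the product built from $\tilde H$.} Put $h'=(B+\sqrt{1-t}\,V')/\sqrt n$, and condition on a realisation satisfying (L1) with $\sigma=1-t$. Then $\tilde H/\sqrt t$ is a GUE matrix with source $\sqrt{n/t}\,h'$. We apply Proposition \ref{crit} at the scale $\epsilon_n/\sqrt t\to0$. With $\theta=t/(\epsilon_n\sqrt n)$ and $\zeta=\theta z$, the function \eqref{Psin} is
\[
\Psi_n(z)=c_n'\,e^{n\zeta^2/(2t)}\det(\zeta-h').
\]
Write $\omega=\omega_{1-t}(\zeta)$ and $\rho=\rho_{1-t}$. Wherever (L1) applies,
\begin{equation}\label{dlog}
\frac d{d\zeta}\log\Psi_n=\frac{n\zeta}t+n\int\frac{d\rho(x)}{\zeta-x}+O(n^{1/10})=\frac nt\big(\omega+m_n(\omega)\big)+O(n^{1/10}).
\end{equation}

In case (i), $\theta=ty_n$, so \eqref{dlog} holds on bounded parts of $\theta\cC$ and on $i\theta[2^{-1/2},2^{1/2}]$. In case (ii), $\theta=t(n\kappa_4)^{-1/4}$, and
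\[
\omega+(1-t)m_n(\omega)=t(1+o(1))\,\omega+O(|\omega|^3).
\]
This map is univalent for $|\omega|\le c\sqrt t$, so $\rho$ has no mass on an interval $[-c't^{3/2},c't^{3/2}]$. Since $|\Im\zeta|\ge|\Re\zeta|$ on $\theta\cC$, formula \eqref{dlog} holds on bounded parts of $\theta\cC$ and for $|\zeta|\le c't^{3/2}/2$.

We first bound $\Psi_n$ from below on $\cC$. By conjugation it suffices to consider the upper branch. The Gaussian factor has constant modulus there. If $|\zeta|$ exceeds a large constant, then $|\zeta-\lambda|\ge|i\theta-\lambda|$ for every eigenvalue $\lambda$ of $h'$, so $|\Psi_n|\ge1$. Otherwise, integrate \eqref{dlog} along $\theta\cC$ from $i\theta$ to $\zeta=\zeta_1+i\zeta_2$. The arc has length at most $\sqrt2|\zeta_1|$, and $\zeta_2\ge\theta$. By the symmetry of $\rho$,
\begin{align*}
\log|\Psi_n(z)|&\ge\frac n4\int\log\Big(1+\frac{4\zeta_1^2\zeta_2^2}{(\theta^2+x^2)^2}\Big)d\rho(x)-Cn^{1/10}|\zeta_1|\\
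&\ge cn\theta^2\zeta_1^2-Cn^{1/10}|\zeta_1|\ \ge\ -\frac{Cn^{1/5}}{n\theta^2}.
\end{align*}
The right side tends to zero in both cases.

In case (i), $\omega_{1-t}(i\theta)=iy_n$, so the main term of \eqref{dlog} vanishes at $\zeta=i\theta$. As a function of $\xi$, the deterministic part of $\log|\Psi_n(i\sqrt\xi)|$ is
\[
\text{const}-\frac{n\theta^2\xi}{2t}+\frac n2\int\log(\theta^2\xi+x^2)\,d\rho(x).
\]
It is stationary at $\xi=1$, and its second derivative is at most $-cn\theta^4$ on $[\frac12,2]$. On this interval we therefore have
\[
\log|\Psi_n(i\sqrt\xi)|\le-cn\theta^4(\xi-1)^2+Cn^{1/10}\theta|\xi-1|,
\]
which gives (A).

In case (ii), for bounded $z$ we have $\omega=(n\kappa_4)^{-1/4}z(1+o(1))$. Also
\begin{equation}\label{cubic}
\omega+m_n(\omega)=\Big(1-\int x^{-2}d\mu_n\Big)\omega-\Big(\int x^{-4}d\mu_n\Big)\omega^3+O(|\omega|^5).
\end{equation}
Since $\theta n^{1/10}\to0$, \eqref{dlog} gives $\frac d{dz}\log\Psi_n\to\tau z-z^3$ locally uniformly. This is (B).

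Thus, with $\tilde H$ and Ginibre factors, the rescaled eigenvalues converge to the process with kernel $\cK$. By Theorem \ref{inv}(iii), $F_{\tilde H/\epsilon_n}$ is tight.

\emph{Step 2: the hypotheses of (L2).} We check that (L2) applies and that $\eta_{\rm f}\le C\epsilon_n/\sqrt n$. Since $\Im\omega_1\ge\Im\zeta$, only small $\zeta$ need attention.

In case (i), the function $\omega+m_n(\omega)$ vanishes at $iy_n$, and its derivative there is $2y_n^2\int(x^2+y_n^2)^{-2}d\mu_n\ge c$. Hence $\Im\omega_1\ge c$ near $\zeta=0$. The density of $\rho_1$ is $\Im\omega_1/\pi$, so $\eta_{\rm f}\le C/n$.

In case (ii), \eqref{cubic} and Rouch\'e's theorem show that for small $\zeta$ the equation \eqref{sub} with $\sigma=1$ has three roots near $0$, all of size $O(|\zeta|^{1/3}+n^{-1/4})$. For $Cn^{-3/4}\le|\zeta|\le c$ they equal the cube roots of $-\zeta/\kappa_4$ up to a small relative error. No root is real when $\Im\zeta>0$, so by continuity one of them is always in the upper half-plane and equals $\omega_1(\zeta)$. Thus $\omega_1$ stays away from the support of $\mu_n$. Moreover the density of $\rho_1$ is at least $c|x|^{1/3}$ for $Cn^{-3/4}\le|x|\le c$, which gives $\eta_{\rm f}\le Cn^{-3/4}$.

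\emph{Step 3: comparison.} For fixed $y>0$ put $\eta=y\epsilon_n/\sqrt n$ and $\mathcal G=(h-i\eta)^{-1}$, where $h=H/\sqrt n$. Let
\[
s(y)=\tr(H/\epsilon_n-iy)^{-1}=(\eta/y)\tr\mathcal G,
\]
and define $\tilde s(y)$ from $\tilde H$ in the same way. We replace the entries of $V$ by those of an independent copy of $\tilde V$, one at a time.

Fix a small $\varsigma>0$. Every intermediate matrix satisfies (L2) at height $n^{2\varsigma}\eta$. The Ward identity gives $|(\mathcal G^2)_{ij}|\le\eta^{-1}\max_k|\mathcal G_{kk}|$, so $\eta\max_{i,j}|\mathcal G_{ij}|$ is nondecreasing in $\eta$. Hence $\max_{i,j}|\mathcal G_{ij}|\le Cn^{2\varsigma}$ with probability $1-O(n^{-D})$. By the resolvent expansion, this bound persists when the entry being replaced varies over a range of size $n^{-1/2+\varsigma}$.

A $k$th derivative of $s(y)$ with respect to this entry of $h$ is $\eta/y$ times a sum of products of one entry of $\mathcal G^2$ and $k-1$ entries of $\mathcal G$. It is therefore $O(n^{2k\varsigma})$. On the exceptional event we use $\|\mathcal G\|\le1/\eta\le Cn$.

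Let $\varphi$ be bounded with five bounded derivatives. Expand to fourth order in the replaced entry and sum over the $O(n^2)$ replacements. We get
\[
\big|\E\varphi(s(y_1),\dots,s(y_k))-\E\varphi(\tilde s(y_1),\dots,\tilde s(y_k))\big|\le Cn^{C\varsigma}(t+n^{-1/2}),
\]
which tends to zero if $\varsigma$ is small compared with $\delta$.

\emph{Step 4: conclusion.} Take a subsequence along which $F_{\tilde H/\epsilon_n}\Rightarrow F$. By Step 3, the finite-dimensional distributions of $s(y)$ converge to those of $-F'(iy)/F(iy)$.

If $H/\epsilon_n$ has an eigenvalue in $[-y,y]$, then $y\Im s(y)\ge\frac12$. Since $F'/F$ is analytic at $0$, the probability of this event tends to zero as $n\to\infty$ and then $y\to0$. If there is no such eigenvalue, then $F_{H/\epsilon_n}$ satisfies
\[
p_2\le2\Im s(y)/y,\qquad |p_1-\Re s(y)|\le\Im s(y).
\]
So $H$ is invertible with probability tending to one, and $F_{H/\epsilon_n}$ is tight. An element of $\LP$ is determined by its logarithmic derivative at the points $iy$ with $y>0$ rational. Therefore $F_{H/\epsilon_n}\Rightarrow F$ along the same subsequence.

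By Theorem \ref{inv}(i), the product built from $H$ and any admissible factors has the same limit as the product in Step 1. Every subsequence has a further subsequence of this kind, which completes the proof.
\end{proof}

\section{Further questions}\label{s5}

Theorem \ref{inv} needs no symmetry of $H$. For a source that is not symmetric it reduces the problem to Ginibre factors, but we have not computed the limiting kernels; see \cite{Ki} for a scalar source. For a non-Gaussian Wigner matrix we have not treated the exceptional eigenvalues $b_1,\dots,b_r$. We also leave open the case of real entries, rates of convergence, and whether the fourth moment in \eqref{adm} can be dispensed with.

\end{document}
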